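\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A short proof of the intermediately trimmed strong law]
{A short proof of the strong law of large numbers for intermediately trimmed Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the strong law of Kesseb\"ohmer and Schindler for intermediately trimmed Birkhoff sums of observables with regularly varying tails over systems with a spectral gap. All trimming sequences of the original theorem are covered, and one of its two conditions on the observable turns out to be unnecessary. The trimmed sum is written as an integral of exceedance counts, and these are controlled by one induction and one Borel--Cantelli argument. No perturbation theory, martingales or truncated sums are needed. The same tools also recover the companion theorem for general distribution functions.
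\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $T$ be a measure preserving transformation of a probability space $(\Omega,\mathcal{A},\mu)$, let $\chi\colon\Omega\to\mathbb{R}_{\geq0}$ be measurable, and write $\sfS_n\chi\coloneqq\sum_{k=0}^{n-1}\chi\circ T^k$. If $T$ is ergodic and $\chi$ has infinite mean, then by a theorem of Aaronson \cite{Aa} no normalization makes $\sfS_n\chi$ converge to $1$ almost surely (a.s.). One therefore discards the largest summands. With $y_1\geq\dots\geq y_n$ denoting the values $\chi,\chi\circ T,\dots,\chi\circ T^{n-1}$ in non-increasing order, the \emph{trimmed sum} is
\[
\sfS_n^b\chi\coloneqq\sum_{b<k\leq n}y_k,\qquad b\in\N_0.
\]
The trimming is called \emph{intermediate} if $b=b_n\to\infty$ and $b_n=o(n)$.

Suppose that the tail of $\chi$ is regularly varying with index in $(-1,0)$. For independent summands, the law of the iterated logarithm of Haeusler and Mason \cite{HM} yields a strong law under intermediate trimming as soon as $b_n/\log\log n\to\infty$, and by the work of Haeusler \cite{Ha} this law fails if $b_n$ is asymptotic to a multiple of $\log\log n$. The main theorem of Kesseb\"ohmer and Schindler, \cite[Theorem 1.7]{KS}, reaches the same trimming rate for dynamical systems whose transfer operator has a spectral gap. They applied it to piecewise expanding interval maps and, in \cite{KSshift}, to subshifts of finite type, and they studied convergence in mean in \cite{KSmean}.

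Recently Auer and Liu \cite{AL} used moment estimates to treat smooth systems which are exponentially mixing of all orders. Their strong law concerns power singularities at slowly recurrent points and non-decreasing sequences with $b_n/(\log n)^{\epsilon}\to\infty$ for some $\epsilon>0$, so it does not contain the result of \cite{KS}. We know of no proof of that result besides the original one.

In this note we give a short proof of it, see Theorem \ref{thm:main}. No result of \cite{KS} is used. Apart from basic measure theory and the spectral radius formula, we rely only on three textbook facts on slowly varying functions, which are stated in Section \ref{sec:rv}. The sources of the ideas are discussed in Section \ref{sec:comments}.

\subsection{Basic setting}
The following two definitions are those of \cite{KS}. Functions which agree a.s.\ are identified. The transfer operator $\hT\colon\mathcal{L}^1\to\mathcal{L}^1$ is determined by
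\begin{equation}\label{eq:dual}
\int\hT f\cdot g\dd\mu=\int f\cdot(g\circ T)\dd\mu,\qquad f\in\mathcal{L}^1,\ g\in\mathcal{L}^\infty.
\end{equation}
It is a positive contraction of $\mathcal{L}^1$ which preserves integrals, and $\hT\one=\one$ since $\mu$ is invariant.

\begin{Def}[Property $\mathfrak{C}$]
Let $(\cF,\|\cdot\|)$ be a Banach algebra of measurable functions which contains the constants and satisfies $|f|_\infty\leq\|f\|$ for all $f\in\cF$. The system has \emph{Property $\mathfrak{C}$} if $\mu$ is mixing and $\hT$ is a bounded operator on $\cF$ with a spectral gap. The latter means that $\hT=\lambda P+Q$ with $\lambda\in\mathbb{C}$ and bounded operators $P,Q$, where $P$ is a projection of rank one, $PQ=QP=0$, and the spectral radius of $Q$ is smaller than $|\lambda|$.
\end{Def}

\begin{Def}[Property $\mathfrak{D}$]
The system together with $\chi$ has \emph{Property $\mathfrak{D}$} if Property $\mathfrak{C}$ holds and there are $K_1,K_2>0$ such that, for every $t>0$,
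\begin{align}
\|\chi\cdot\one_{\{\chi\leq t\}}\|&\leq K_1\cdot t,\label{eq:K1}\\
\|\one_{\{\chi>t\}}\|&\leq K_2.\label{eq:K2}
\end{align}
\end{Def}

Let $\Psi$ be the set of all $\psi\colon\N\to\mathbb{R}_{>0}$ with $\sum_n1/\psi(n)<\infty$. The growth condition on the trimming sequence, which need not be monotonic, is
\begin{equation}\label{eq:bn}
\lim_{n\to\infty}\frac{b_n}{\log\psi(\lfloor\log n\rfloor)}=\infty\quad\text{for some }\psi\in\Psi.
\end{equation}
For $\psi(n)=n^2$ it reads $b_n/\log\log n\to\infty$. Finally, with $x^+\coloneqq\max\{x,0\}$, we put
\[
G(t)\coloneqq\mu(\chi>t)\qquad\text{and}\qquad H(u)\coloneqq\int_0^\infty(G(t)-u)^+\dd t,\qquad t,u>0.
\]
The integral is finite because $G$ is bounded and tends to zero.

\subsection{Results for general distribution functions}
The dynamical content of the main theorem is a two-sided bound which holds for every distribution.

\begin{thm}\label{thm:sandwich}
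Assume Property $\mathfrak{C}$ and \eqref{eq:K2}, and let $(b_n)$ be a sequence of natural numbers fulfilling \eqref{eq:bn}. Then a.s., for every $\rho>1$ and all sufficiently large $n$,
\[
\frac{n}{\rho}\cdot H\Big(\frac{\rho\, b_n}{n}\Big)\leq\sfS_n^{b_n}\chi\leq\rho\, n\cdot H\Big(\frac{b_n}{\rho\, n}\Big).
\]
\end{thm}

For completeness we also reprove the other trimming theorem of \cite{KS}. It plays no role in the proof of the main theorem.

\begin{thm}[{\cite[Theorem 1.3]{KS}}]\label{thm:general}
Under Property $\mathfrak{D}$ there is $W>0$ such that the following holds. Let $0<\epsilon<1/4$ and $0<f_n\to\infty$, and for $n\geq3$ put
\[
a_n\coloneqq nG(f_n),\quad d_n\coloneqq n\int_{\{\chi\leq f_n\}}\chi\dd\mu,\quad
\gamma_n\coloneqq\max\big\{a_n^{1/2+\epsilon}(\log\log n)^{1/2-\epsilon},\log\log n\big\}.
\]
If $f_n\cdot\max\{\gamma_n,\log n\}=o(d_n)$, then $\sfS_n^{b_n}\chi/d_n\to1$ a.s.\ for $b_n\coloneqq\lceil a_n+W\gamma_n\rceil$.
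\end{thm}

\subsection{Results for regularly varying tails}
We now state the main theorem. The symbol $\#$ denotes the de Bruijn conjugate, see Section \ref{sec:rv}.

\begin{thm}[{cf.\ \cite[Theorem 1.7]{KS}}]\label{thm:main}
Assume Property $\mathfrak{D}$, or merely Property $\mathfrak{C}$ and \eqref{eq:K2}. Let $\mu(\chi>t)=L(t)/t^\alpha$, where $L$ is slowly varying and $0<\alpha<1$. If $(b_n)$ is a sequence of natural numbers fulfilling $b_n=o(n)$ and \eqref{eq:bn}, then
\[
\lim_{n\to\infty}\frac{\sfS_n^{b_n}\chi}{d_n}=1\text{ a.s.,}\quad\text{where}\quad
d_n\coloneqq\frac{\alpha}{1-\alpha}\cdot n^{1/\alpha}\cdot b_n^{1-1/\alpha}\cdot\big(L^{-1/\alpha}\big)^{\#}\Big(\Big(\frac{n}{b_n}\Big)^{1/\alpha}\Big).
\]
\end{thm}

\begin{Rem}
The arXiv version of \cite{KS} prints $(L^{1/\alpha})^\#$ in place of $(L^{-1/\alpha})^\#$. This is a sign slip, and the same authors state the norming sequence in the above form in \cite{KSmean}. To see which sign is right, let $L$ be eventually constant, so that $(L^{\mp1/\alpha})^\#\sim L^{\pm1/\alpha}$. Doubling $\chi$ then doubles both the trimmed sum and $L^{1/\alpha}$.
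\end{Rem}

\section{Main ideas of proofs}

\subsection{Reduction to exceedance counts}
The only random quantities we need are the counts
\[
\sfN_n(t)\coloneqq\sfS_n\one_{\{\chi>t\}},\qquad n\in\N,\ t>0.
\]
They have mean $nG(t)$, they are non-decreasing in $n$ and non-increasing in $t$, and they determine the trimmed sum exactly.

\begin{lemma}\label{lem:layer}
For all $n\in\N$ and $b\in\N_0$ we have $\sfS_n^b\chi=\int_0^\infty(\sfN_n(t)-b)^+\dd t$.
\end{lemma}

\begin{proof}
We have $y_k>t$ precisely if $k\leq\sfN_n(t)$. Hence $\sum_{b<k\leq n}\one_{\{y_k>t\}}=(\sfN_n(t)-b)^+$, and we integrate over $t$.
\end{proof}

Replacing $\sfN_n(t)$ by its mean turns this integral into $nH(b/n)$. Our task is to justify the replacement and to evaluate $H$.

\subsection{Statements about large deviations}
The replacement is justified by the following uniform law.

\begin{lemma}\label{lem:uniform}
Under the assumptions of Theorem \ref{thm:sandwich},
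\[
\lim_{n\to\infty}\,\sup_{t>0}\frac{|\sfN_n(t)-nG(t)|}{nG(t)+b_n}=0\quad\text{a.s.}
\]
\end{lemma}

It will be deduced from an exponential inequality of Chernoff type.

\begin{lemma}\label{lem:exp}
Assume Property $\mathfrak{C}$ and let $K>0$. There is $c=c(K)\in(0,1]$ such that for every $\varphi\in\cF$ with $0\leq\varphi\leq1$, $\|\varphi\|\leq K$ and mean $p\coloneqq\int\varphi\dd\mu$, and for all $n\in\N$, $\delta\in(0,1]$ and $x\geq np$,
\[
\mu\big(|\sfS_n\varphi-np|\geq\delta x\big)\leq2\exp(-c\,\delta^2x).
\]
\end{lemma}

\subsection{Comments about the method of proof}\label{sec:comments}
The proof in \cite{KS} also rests on an exponential inequality, obtained from a weighted transfer operator, and on Borel--Cantelli arguments over blocks of times and levels. We keep this outline, but remove its three laborious parts.

First, the inequality in \cite{KS} requires analytic perturbation theory, made uniform in the observable, and bounds on all derivatives of the leading eigenvalue. Here no perturbed eigenvalue is constructed. We check by induction that the iterates of the weighted operator stay close to constants. Tracking the constant and the mean zero part of these iterates is the approach of Healy \cite{He} and of Chung, Lam, Liu and Mitzenmacher \cite{CLLM} to finite Markov chains, and our induction is an invariant cone condition of the kind familiar from Liverani \cite{Li}. For concentration bounds on Banach algebras by effective perturbation theory see Kloeckner \cite{Kl}.

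Second, \cite{KS} uses a martingale decomposition and Doob's inequality to handle all times in a block at once. We use the monotonicity of $\sfN_n(t)$ on short geometric blocks, as in Etemadi's proof of the classical strong law \cite{Et}.

Third, \cite{KS} proves separate almost sure theorems for truncated sums and for exceedance counts, and then matches a truncation level to $b_n$. By Lemma \ref{lem:layer} the counts alone suffice, which is also why \eqref{eq:K1} can be dropped. Expressing trimmed sums through the empirical distribution function is classical for independent variables, see for example \cite{CHM}, and Lemma \ref{lem:uniform} is a dynamical counterpart of the ratio limit theorems of Wellner \cite{We}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains one lemma on the spectral gap and one on the function $H$. Lemma \ref{lem:exp} is proved in Section \ref{sec:exp}, Lemma \ref{lem:uniform} in Section \ref{sec:uniform}, and Theorems \ref{thm:sandwich} and \ref{thm:main} in Section \ref{sec:trim}. The supplementary Theorem \ref{thm:general} is treated in Section \ref{sec:general}.

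\section{Preliminary statements}\label{sec:prelim}

\subsection{Spectral gap and a contracted seminorm}
The spectral gap enters only through the usual adapted seminorm
\[
[f]\coloneqq\sum_{k=0}^\infty\Big\|\hT^kf-\int f\dd\mu\Big\|,\qquad f\in\cF,
\]
which vanishes on the constants.

\begin{lemma}\label{lem:seminorm}
Under Property $\mathfrak{C}$ there is $C\geq1$ such that, for all $f\in\cF$,
\[
\Big\|f-\int f\dd\mu\Big\|\leq[f]\leq C\|f\|\qquad\text{and}\qquad[\hT f]\leq(1-1/C)\,[f].
\]
\end{lemma}

\begin{proof}
We have $\hT^k=\lambda^kP+Q^k$ for $k\geq1$. As $\lambda$ is an eigenvalue of an $\mathcal{L}^1$-contraction, $|\lambda|\leq1$, so $\|Q^k\|$ decays exponentially. Now $\hT^k\one=\one$ gives $\lambda^kP\one\to\one$, which forces $\lambda=1$ and $P\one=\one$. Since $P$ has rank one, $Pf=\lim_k\hT^kf$ is constant, and integrating shows $Pf=\int f\dd\mu$. Hence $[f]\leq C\|f\|$ with $C\coloneqq1+\|P\|+\sum_{k\geq1}\|Q^k\|$. The lower bound for $[f]$ is the term $k=0$. Finally, $[f]=[f-Pf]\leq C\|f-Pf\|$, and thus $[\hT f]=[f]-\|f-Pf\|\leq(1-1/C)[f]$.
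\end{proof}

\subsection{Regular variation}\label{sec:rv}
A positive measurable function $\Lambda$ is \emph{slowly varying} if $\Lambda(rx)\sim\Lambda(x)$ as $x\to\infty$ for each $r>0$, where $\sim$ means that the quotient tends to $1$. We use the following facts about such functions, see \cite[Theorem 1.2.1, Proposition 1.5.8 and Theorem 1.5.13]{BGT}.
\begin{itemize}
\item[(R1)] If $x\to\infty$ and $x'\sim x$, then $\Lambda(x')\sim\Lambda(x)$.
\item[(R2)] (Karamata) If $\alpha<1$ and $x_0$ is large, then $\int_{x_0}^x\Lambda(t)t^{-\alpha}\dd t\sim\Lambda(x)x^{1-\alpha}/(1-\alpha)\to\infty$.
\item[(R3)] There is a slowly varying function $\Lambda^\#$, the \emph{de Bruijn conjugate}, unique up to $\sim$, such that $\Lambda(x)\Lambda^\#(x\Lambda(x))\to1$ and $\Lambda^\#(x)\Lambda(x\Lambda^\#(x))\to1$.
\end{itemize}

\begin{lemma}\label{lem:H}
If $G(t)=L(t)/t^\alpha$ with $L$ slowly varying and $0<\alpha<1$, then
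\[
H(u)\sim\frac{\alpha}{1-\alpha}\cdot u^{1-1/\alpha}\cdot\big(L^{-1/\alpha}\big)^\#\big(u^{-1/\alpha}\big)\qquad\text{as }u\downarrow0.
\]
\end{lemma}

\begin{proof}
The quantile $q\coloneqq\inf\{t>0\colon G(t)\leq u\}$ tends to infinity as $u\downarrow0$. For each $\theta\in(0,1)$ we have $G(q)\leq u<G(\theta q)\sim\theta^{-\alpha}G(q)$, and so $G(q)\sim u$. By (R2),
\[
H(u)=\int_0^qG(t)\dd t-uq\sim\frac{\alpha}{1-\alpha}\cdot uq.
\]
With $\Lambda\coloneqq L^{-1/\alpha}$, the relation $G(q)\sim u$ reads $u^{-1/\alpha}\sim q\Lambda(q)$. Hence (R1) and (R3) give $u^{-1/\alpha}\Lambda^\#(u^{-1/\alpha})\sim q\Lambda(q)\Lambda^\#(q\Lambda(q))\sim q$, which we insert above.
\end{proof}

\section{Proofs of main theorems}

\subsection{Proof of the exponential inequality}\label{sec:exp}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
With $C$ from Lemma \ref{lem:seminorm} put $B\coloneqq CK(1+\|\one\|)$ and $M\coloneqq C(B+1)\geq1$. For real $z$ with $|z|\leq1/M$ define non-negative functions $h_n\in\cF$ and their means by
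\[
h_0\coloneqq\one,\qquad h_{n+1}\coloneqq\hT\big((1+z\varphi)h_n\big),\qquad E_n\coloneqq\int h_n\dd\mu.
\]
Applying \eqref{eq:dual} $n$ times gives $E_n=\int\prod_{k=0}^{n-1}(1+z\,\varphi\circ T^k)\dd\mu$. Moreover,
\begin{equation}\label{eq:rec}
E_{n+1}=E_n+z\int\varphi h_n\dd\mu\geq(1-1/M)\,E_n.
\end{equation}
We claim that, for all $n\geq0$,
\begin{equation}\label{eq:cone}
[h_n]\leq M|z|\,E_n.
\end{equation}
For $n=0$ the left side vanishes. If \eqref{eq:cone} holds for $n$, then $\|h_n\|\leq[h_n]+\|\one\|E_n\leq(1+\|\one\|)E_n$, and so $[\varphi h_n]\leq CK\|h_n\|\leq BE_n$. Lemma \ref{lem:seminorm} and \eqref{eq:rec} then yield
\[
[h_{n+1}]\leq(1-1/C)[h_n]+|z|\,[\varphi h_n]\leq(M-M/C+B)|z|\,E_n=(M-1)|z|\,E_n\leq M|z|\,E_{n+1},
\]
which proves the claim.

By \eqref{eq:cone} we have $|h_n-E_n|_\infty\leq M|z|E_n$. Inserting this into the equality in \eqref{eq:rec} gives $E_{n+1}\leq(1+pz+pMz^2)E_n$, and hence
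\[
E_n\leq\exp\big(np\,(z+Mz^2)\big).
\]
Now let $|s|\leq1/(2M)$ and $z\coloneqq\mathrm{e}^s-1$. Then $|z|\leq2|s|\leq1/M$ and $z\leq s+s^2$, so that $z+Mz^2\leq s+5Ms^2$. By convexity $\mathrm{e}^{s\varphi}\leq1+z\varphi$, and therefore
\[
\int\mathrm{e}^{s(\sfS_n\varphi-np)}\dd\mu\leq\mathrm{e}^{-snp}E_n\leq\exp(5Ms^2x).
\]
Markov's inequality with $s=\pm\delta/(10M)$ bounds each of the two tails by $\exp(-\delta^2x/(20M))$. Thus we may take $c\coloneqq1/(20M)$.
\end{proof}

\subsection{Proof of the uniform law for the counts}\label{sec:uniform}
From now on we assume Property $\mathfrak{C}$ and \eqref{eq:K2}, and we set $c\coloneqq c(K_2)$. Monotonicity extends Lemma \ref{lem:exp} to any set of the form $I\times J$ on which the mean of $\sfN_n(t)$ varies little.

\begin{lemma}\label{lem:box}
Let $I\subset\N$ be finite, $J\subset(0,\infty)$, $x>0$ and $\delta\in(0,1]$. Suppose that $v\leq nG(t)\leq w$ for all $(n,t)\in I\times J$, where $w\leq x$ and $w-v\leq\delta x$. Then, outside a set of measure at most $4\exp(-c\,\delta^2x)$,
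\[
|\sfN_n(t)-nG(t)|\leq2\delta x\qquad\text{for all }(n,t)\in I\times J.
\]
\end{lemma}

\begin{proof}
We may assume that $I\times J$ is non-empty. By Lemma \ref{lem:exp}, each of the events $\{\sfN_n(t)>w+\delta x\}$, $(n,t)\in I\times J$, has measure at most $2\exp(-c\,\delta^2x)$. Choose a non-increasing sequence $(t_i)$ in $J$ such that every $t\in J$ satisfies $t\geq t_i$ for some $i$. The union of all the events equals the increasing union of those with $(n,t)=(\max I,t_i)$, so it obeys the same bound. The events $\{\sfN_n(t)<v-\delta x\}$ are treated alike, with $\min I$ and a non-decreasing sequence. Outside the two unions, $v-\delta x\leq\sfN_n(t)\leq w+\delta x$ on $I\times J$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Fix $m\in\N$. For integers $j\geq m$ and $k\geq1$ put
\[
I_j\coloneqq\big\{n\in\N\colon\mathrm{e}^{j/m}\leq n<\mathrm{e}^{(j+1)/m}\big\},\qquad
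J_{j,k}\coloneqq\big\{t>0\colon k-1\leq\mathrm{e}^{(j+1)/m}G(t)<k\big\},
\]
and $\beta_j\coloneqq\max\{m,\,c^{-1}m^2\log\psi(\lfloor j/m\rfloor)\}$. On $I_j\times J_{j,k}$ we have $(1-1/m)(k-1)\leq nG(t)\leq k$, and these two bounds differ by at most $1+k/m\leq(k+\beta_j)/m$. So Lemma \ref{lem:box} applies with $\delta=1/m$ and $x=k+\beta_j$. The measures of the exceptional sets add up to at most
\[
4\sum_{j\geq m}\frac{1}{\psi(\lfloor j/m\rfloor)}\cdot\sum_{k\geq1}\mathrm{e}^{-ck/m^2}<\infty.
\]
By the Borel--Cantelli lemma, a.s.\ for all large $j$, all $k$ and all $(n,t)\in I_j\times J_{j,k}$,
\[
|\sfN_n(t)-nG(t)|\leq\frac{2}{m}(k+\beta_j)\leq\frac{2}{m}\big(\mathrm{e}\cdot nG(t)+1+\beta_j\big).
\]
For each $j$ the sets $J_{j,k}$ cover $(0,\infty)$. For $n\in I_j$ we have $\lfloor j/m\rfloor=\lfloor\log n\rfloor$. Since $\psi$ tends to infinity, \eqref{eq:bn} therefore gives $1+\beta_j\leq b_n$ for large $n$. So a.s.\ the supremum in Lemma \ref{lem:uniform} is eventually at most $2\mathrm{e}/m$. As $m\in\N$ was arbitrary, the proof is complete.
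\end{proof}

\subsection{Proofs of the theorems on the trimmed sum}\label{sec:trim}

\begin{proof}[Proof of Theorem \ref{thm:sandwich}]
Fix a point at which the convergence in Lemma \ref{lem:uniform} holds, and write $\rho=(1+\eta)/(1-\eta)$ with $0<\eta<1$. For large $n$ and all $t>0$ we have $|\sfN_n(t)-nG(t)|\leq\eta\,(nG(t)+b_n)$, that is,
\[
(1-\eta)\,n\Big(G(t)-\frac{\rho\, b_n}{n}\Big)\leq\sfN_n(t)-b_n\leq(1+\eta)\,n\Big(G(t)-\frac{b_n}{\rho\, n}\Big).
\]
We take positive parts and integrate over $t$. The assertion follows from Lemma \ref{lem:layer}, since $1/\rho\leq1-\eta$ and $1+\eta\leq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $b_n/n\to0$, Lemma \ref{lem:H} gives $nH(rb_n/n)/d_n\to r^{1-1/\alpha}$ for every $r>0$. By Theorem \ref{thm:sandwich} we thus have a.s., for every $\rho>1$,
\[
\rho^{-1/\alpha}\leq\liminf_{n\to\infty}\frac{\sfS_n^{b_n}\chi}{d_n}\leq\limsup_{n\to\infty}\frac{\sfS_n^{b_n}\chi}{d_n}\leq\rho^{1/\alpha}.
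\]
Letting $\rho\downarrow1$ finishes the proof of the main theorem.
\end{proof}

\subsection{Proof of the supplementary theorem}\label{sec:general}
Theorem \ref{thm:general} calls for a rate in the law for the counts. We obtain it from Lemma \ref{lem:box} with shorter time blocks.

\begin{proof}[Proof of Theorem \ref{thm:general}]
For integers $j\geq3$ and $1\leq k\leq i<2k$ consider
\[
I=\{n\in\N\colon i/k\leq2^{-j}n<(i+1)/k\},\qquad J=\{t>0\colon k-1\leq2^jG(t)<k\}.
\]
On $I\times J$ we have $i-2\leq nG(t)\leq i+1\leq2k$. Put $y\coloneqq3c^{-1}\log(jk)\geq3$, $x\coloneqq2k+y$ and $\delta\coloneqq\sqrt{y/x}$. Then $\delta x\geq3$, so Lemma \ref{lem:box} applies. The exceptional set has measure at most $4(jk)^{-3}$, which is summable over all $(i,j,k)$. Hence a.s., for large $n$,
\[
|\sfN_n(f_n)-a_n|\leq2\sqrt{xy},\quad\text{where }j=\lfloor\log_2n\rfloor\leq2\log n\text{ and }k=\lfloor2^jG(f_n)\rfloor+1\leq a_n+1.
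\]
Write $\ell\coloneqq\log\log n$ and $A\coloneqq\max\{a_n,\ell\}$, so that $\gamma_n=A^{1/2+\epsilon}\ell^{1/2-\epsilon}$. Once $\ell\geq\max\{3,1/(2\epsilon)\}$ we have $k\leq2A$ and, using $\log r\leq r^{2\epsilon}/(2\epsilon)$,
\[
\log(jk)\leq\ell+\log(4\ell)+\log(A/\ell)\leq3A^{2\epsilon}\ell^{1-2\epsilon}\leq3A.
\]
Thus $y\leq9c^{-1}A^{2\epsilon}\ell^{1-2\epsilon}$ and $x\leq13c^{-1}A$, whence $2\sqrt{xy}\leq W\gamma_n$ with $W\coloneqq22/c$. It follows that a.s.\ eventually $0\leq b_n-\sfN_n(f_n)\leq2W\gamma_n+1$.

Let $\chi_n\coloneqq\chi\cdot\one_{\{\chi\leq f_n\}}$. The last inequality shows that $\sfS_n^{b_n}\chi$ arises from $\sfS_n\chi_n$ by deleting at most $2W\gamma_n+1$ terms, each at most $f_n$. So $\sfS_n^{b_n}\chi=\sfS_n\chi_n+o(d_n)$ a.s. By \eqref{eq:K1}, Lemma \ref{lem:exp} applies to $\varphi=\chi_n/f_n$ with $x=d_n/f_n$ and gives, for $\delta\in(0,1]$,
\[
\mu\big(|\sfS_n\chi_n-d_n|\geq\delta d_n\big)\leq2\exp\big(-c(K_1)\,\delta^2d_n/f_n\big).
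\]
This is summable because $d_n/(f_n\log n)\to\infty$. Hence $\sfS_n\chi_n/d_n\to1$ a.s.
\end{proof}

\end{document}
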